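\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Dz}{2D_{\bar z}}
\newcommand{\Yinv}{Y_{\mathrm{inv}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title[The band trichotomy in twisted multilayer graphene]{A short proof of the band trichotomy in twisted multilayer graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Yang showed that the chiral model of two twisted sheets of $n$-layer graphene has a band crossing of order $n$, or flat bands, or a Dirac cone together with a crossing of order $n-1$. We give a short, self-contained proof. Away from magic angles, the off-diagonal block of the Hamiltonian acts on its generalized kernel as an explicit weighted shift, and the orders of the crossings are the sizes of its Jordan blocks. Only one weight depends on the twisting angle. It is proportional to the average of the protected state of twisted bilayer graphene, and the Dirac cones appear exactly when this average vanishes.
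\end{abstract}

\maketitle

\section{Introduction}
We study the chiral model of twisted multilayer graphene (TMG) \cite{WL22,LVK22}, which describes two sheets of $n\geq2$ layers each. Its Hamiltonian is
\[
H(\alpha):=\begin{pmatrix}0&D_n(\alpha)^*\\ D_n(\alpha)&0\end{pmatrix},\qquad
D_n(\alpha):=\begin{pmatrix}
D(\alpha)&t_1T_+&&\\
t_1T_-&D(0)&\ddots&\\
&\ddots&\ddots&t_{n-1}T_+\\
&&t_{n-1}T_-&D(0)
\end{pmatrix}.
\]
Here $\alpha\in\CC$ is the twisting parameter, the tunneling constants $t_j\in\CC\setminus\{0\}$ are fixed, $T_+=\operatorname{diag}(1,0)$, $T_-=\operatorname{diag}(0,1)$, and
\[
D(\alpha):=\Dz+\alpha V,\qquad V(z):=\begin{pmatrix}0&U(z)\\U(-z)&0\end{pmatrix},\qquad \Dz:=\tfrac1i(\partial_{x_1}+i\partial_{x_2}),
\]
with $z=x_1+ix_2$, is the operator of chiral twisted bilayer graphene (TBG) \cite{TKV19}. The potential is
\[
U:=\sum_{j=0}^2\omega^j\chi_{i\omega^j},\qquad \chi_p(z):=e^{i\operatorname{Re}(z\bar p)},\qquad \omega:=e^{2\pi i/3}.
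\]

The moir\'e lattice and its dual are $\Lambda=\frac43\pi i(\ZZ\oplus\omega\ZZ)$ and $\Lambda^*=\sqrt3(\ZZ\oplus\omega\ZZ)$. For $p\in\{0,\pm i\}$, let $X_p\subset L^2(\CC/3\Lambda)$ be the closed span of the $\chi_q$ with $q\in p+\Lambda^*$. Since $i\omega\equiv i \bmod \Lambda^*$, we have
\begin{equation}\label{eq:U}
U\in X_i\cap C^\infty,\qquad U(\omega z)=\omega U(z).
\end{equation}
No other property of $U$ will be used. We let $D(\alpha)$ act on $Y:=X_i\oplus X_0$ and $D_n(\alpha)$ on $Y^n$, with the $H^1$ functions as domain. The space $Y^n$ encodes the twisted periodicity condition of \cite{LY25}, where it is called $L^2_0$.

The \emph{bands} $E_{\pm j}(\alpha;k)=\pm E_j(\alpha;k)$, $k\in\CC/\Lambda^*$, are the eigenvalues of the Bloch Hamiltonian, obtained from $H(\alpha)$ by replacing $D_n(\alpha)$ with $D_n(\alpha)+k$. The latter operator is elliptic and Fredholm of index zero, so
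\[
0\leq E_1(\alpha;k)\leq E_2(\alpha;k)\leq\cdots\quad\text{are the singular values of } D_n(\alpha)+k.
\]
The set of \emph{magic angles} is
\begin{equation}\label{eq:A}
\mathcal A:=\{\alpha\in\CC: E_1(\alpha;k)=0\text{ for all }k\}.
\end{equation}
Our aim is a simpler proof of the following result of Li--Yang \cite[Theorem~1]{LY25}.

\begin{theo}\label{thm:main}
There is a set $\mathcal B\subset\CC\setminus\mathcal A$, without accumulation points in $\CC$, for which the following holds at both Dirac points $K=0,-i$.
\begin{enumerate}
\item If $\alpha\notin\mathcal A\cup\mathcal B$, there is $c(\alpha)>0$ such that, as $k\to K$,
\[
E_{\pm1}(\alpha;k)=\pm c(\alpha)|k-K|^n+\mathcal O(|k-K|^{n+1}).
\]
\item If $\alpha\in\mathcal A$, then $E_{\pm1}(\alpha;k)=0$ for all $k$.
\item If $\alpha\in\mathcal B$, there are $c'(\alpha),c''(\alpha)>0$ such that, as $k\to K$,
\begin{align*}
E_{\pm1}(\alpha;k)&=\pm c'(\alpha)|k-K|^{n-1}+\mathcal O(|k-K|^{n}),\\
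E_{\pm2}(\alpha;k)&=\pm c''(\alpha)|k-K|+\mathcal O(|k-K|^{2}).
\end{align*}
\end{enumerate}
The constants are the same at the two Dirac points. A parameter $\alpha\notin\mathcal A$ belongs to $\mathcal B$ if and only if the null vector of $D(\alpha)$ in $Y$, which is unique up to a scalar, has average zero. In particular, $\mathcal B$ depends neither on $n$ nor on the $t_j$.
\end{theo}

\begin{rem}
Cases \textup{(1)} and \textup{(3)} exclude each other, so $\mathcal B$ is the same set as in \cite{LY25}. As there, the theorem does not assert that $\mathcal B\neq\emptyset$; the numerics in \cite{LY25} place its first positive element near $1.45282$. For $n=1$ there is no case \textup{(3)}, and Proposition~\ref{prop:similar} and Lemmas~\ref{lem:sym} and~\ref{lem:sing} give \textup{(1)} for all $\alpha\notin\mathcal A$.
\end{rem}

The proof in \cite{LY25} starts from the spectrum of $D_n(\alpha)$ found in \cite{Ya23} and from the representations of the symmetry group. It then studies a holomorphic family of spectral projections, analyzes the pairings between Jordan chains of $D_n(\alpha)$ and of its adjoint, and expands three Grushin problems, one for case (1) and two for case (3). We need none of these steps. We write down a basis of the generalized kernel, see \eqref{eq:shift}, and one lemma on singular values then gives both cases. The facts about TBG that we use are proved as well, so the argument rests only on textbook operator theory \cite{Ka76,Si05}.

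\smallsection{Background and related works}
A trichotomy of this kind was first found by Dyatlov--Zeng--Zworski \cite{DZZ25} in a scalar model. The idea that a Jordan block governs the crossing comes from their work and from \cite{LY25}. We also keep from \cite{LY25} the chain of constant vectors and the definition of $\mathcal B$ by the spectrum of a compact operator. That $\mathcal A$ is the same for TMG and TBG is due to Wang--Liu \cite{WL22}, Ledwith--Vishwanath--Khalaf \cite{LVK22} and Yang \cite{Ya23}, and it is discrete and non-empty by Becker--Embree--Wittsten--Zworski \cite{BEWZ22}. The symmetry in Lemma~\ref{lem:sym} is a multilayer version of an antilinear symmetry that appears, for example, in \cite{DZZ25}.

The protected state of TBG and its Wronskian go back to Tarnopolsky--Kruchkov--Vishwanath \cite{TKV19}; see \cite{BEWZ22} and Watson--Luskin \cite{WL21} for the mathematical theory, and Popov--Milekhin \cite{PM21} for the matrix $M$ used below. Thus Proposition~\ref{prop:similar} is essentially known. In \cite{TKV19,BEWZ22,PM21}, theta functions show that a vanishing Wronskian forces a flat band; we replace them by a residue argument. Finally, the first half of the proof of Lemma~\ref{lem:sing} is the argument by which Kaveh--Makhnatch \cite{KM18} relate singular values to invariant factors of matrices. The second half uses the classical formula for the norm of an exterior power.

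\smallsection{Structure of the paper}
Section~\ref{sec:TMG} contains the triangular form of $D_n(\alpha)$, a symmetry exchanging the Dirac points, and the protected state of TBG. Section~\ref{sec:jordan} finds the Jordan blocks of $D_n(\alpha)$ at zero. Section~\ref{sec:bands} converts them into band asymptotics and proves Theorem~\ref{thm:main}.

\section{The TMG Hamiltonian}\label{sec:TMG}

We have $\Dz\chi_p=p\chi_p$. Hence $D(0)$ has an orthogonal basis of eigenvectors in $Y$,
\begin{equation}\label{eq:free}
(\chi_p,0),\quad p\in i+\Lambda^*,\qquad\text{and}\qquad (0,\chi_p),\quad p\in\Lambda^*,
\end{equation}
and the corresponding eigenvalues $p$ are all distinct because $i\notin\Lambda^*$.

\subsection{Triangular form and symmetry}
For $w=(a_1,b_1,\dots,a_n,b_n)\in Y^n\cap H^1$, the components of $D_n(\alpha)w=(f_1,g_1,\dots,f_n,g_n)$ are
\begin{equation}\label{eq:comp}
\begin{aligned}
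f_j&=\Dz a_j+t_ja_{j+1}+\delta_{j1}\,\alpha U(z)b_1,\\
g_j&=\Dz b_j+t_{j-1}b_{j-1}+\delta_{j1}\,\alpha U(-z)a_1,
\end{aligned}
\end{equation}
where $t_0=t_n=0$. If the unknowns are listed in the order
\begin{equation}\label{eq:order}
a_n,\ \dots,\ a_2,\ (a_1,b_1),\ b_2,\ \dots,\ b_n,
\end{equation}
then $D_n(\alpha)$ is block lower triangular. Its diagonal consists of $n-1$ copies of $\Dz|_{X_i}$, the block $D(\alpha)$, and $n-1$ copies of $\Dz|_{X_0}$. So for $-k$ outside the discrete set $\Spec D(0)$, the operator $D_n(\alpha)+k$ is invertible exactly when $D(\alpha)+k$ is. Invertibility is an open condition in $k$, and therefore
\begin{equation}\label{eq:nonmagic}
\alpha\notin\mathcal A\iff \Spec D_n(\alpha)\neq\CC\iff\Spec D(\alpha)\neq\CC.
\end{equation}
For such $\alpha$ both operators have compact resolvent, since $H^1$ embeds compactly in $L^2$.

The next lemma reduces the study of $K=-i$ to that of $K=0$.

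\begin{lemm}\label{lem:sym}
For all $\alpha$, $k$ and $j$, we have $E_j(\alpha;k)=E_j(\alpha;-i-k)$.
\end{lemm}

\begin{proof}
Define an antiunitary map $\mathscr S$ of $Y^n$ by $(a_j,b_j)\mapsto(-1)^j\chi_i\,(\bar b_j,-\bar a_j)$, $1\leq j\leq n$. Testing on exponentials gives $(\Dz+k)^*(\chi_i\bar h)=-\chi_i\overline{(\Dz-i-k)h}$. Using this and \eqref{eq:comp}, we find that the $j$-th pair of components of $(D_n(\alpha)+k)^*\mathscr Sw$ is
\[
-(-1)^j\chi_i\,\Big(\,\overline{g_j-(i+k)b_j},\ -\overline{f_j-(i+k)a_j}\,\Big).
\]
In other words, $(D_n(\alpha)+k)^*\mathscr S=-\mathscr S(D_n(\alpha)-i-k)$. The claim follows, since $D_n(\alpha)+k$ has index zero and so has the same singular values as its adjoint.
\end{proof}

\subsection{The protected state of TBG}
Write $[h]$ for the average of $h$ over $\CC/3\Lambda$. Define $G\chi_p:=\chi_p/p$ for $p\neq0$ and $G1:=0$. Then $G$ gains one derivative, and
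\begin{equation}\label{eq:G}
\Dz Gh=h-[h],\qquad [Gh]=0.
\end{equation}
Let $\Yinv:=\{u\in Y:u(\omega z)=u(z)\}$. For $u\in\Yinv$, \eqref{eq:U} shows that the Fourier coefficients of $v=Vu$ satisfy $\hat v(\omega p)=\omega\hat v(p)$. It follows that $[Vu]=0$ and $GVu\in\Yinv$. Thus $GV$ is a compact operator on $\Yinv$, and
\begin{equation}\label{eq:factor}
D(\alpha)u=\Dz(I+\alpha GV)u,\qquad u\in\Yinv\cap H^1.
\end{equation}
We put
\[
\mathcal B_0:=\{\alpha\in\CC: I+\alpha GV\text{ is not invertible on }\Yinv\},\qquad \mathcal B:=\mathcal B_0\setminus\mathcal A.
\]
Since $GV$ is compact, these sets have no accumulation points in $\CC$.

\begin{prop}\label{prop:state}
For every $\alpha\in\CC$ there is a smooth nonzero $u=(a,b)\in Y$ with
\[
D(\alpha)u=0,\qquad [u]=(0,\beta),\qquad \beta=\begin{cases}1,&\alpha\notin\mathcal B_0,\\0,&\alpha\in\mathcal B_0.\end{cases}
\]
\end{prop}

\begin{proof}
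In both cases the Fredholm alternative gives a nonzero solution $u\in\Yinv$ of
\[
u+\alpha GVu=(0,\beta).
\]
It is smooth because $G$ gains a derivative. Its average is $(0,\beta)$ by \eqref{eq:G}, and $D(\alpha)u=0$ by \eqref{eq:factor}.
\end{proof}

\begin{prop}\label{prop:similar}
For $\alpha\notin\mathcal A$, the operator $D(\alpha)$ is similar to $D(0)$. In particular, its generalized kernel is the line $\CC u$.
\end{prop}

\begin{proof}
Replacing $z$ by $-z$ in $D(\alpha)u=0$ shows that $D(\alpha)$ annihilates both columns of
\[
M(z):=\begin{pmatrix}b(-z)&a(z)\\-a(-z)&b(z)\end{pmatrix},
\]
that is, $\Dz M=-\alpha VM$. Multiplication by $M$ preserves $Y$, and the Leibniz rule gives
\[
D(\alpha)M=MD(0).
\]
The Wronskian $W:=\det M$ is periodic and $\Dz W=-\alpha(\tr V)W=0$, so $W$ is constant. If $W\neq0$, then $M^{-1}$ is also a smooth matrix preserving $Y$, and we are done.

Suppose that $W=0$. The vector $f:=(-a(z),b(-z))\in Y$ is nonzero, and $Mf=(0,W)=0$. By \eqref{eq:nonmagic}, for $\lambda$ in a non-empty open set we have
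\[
M(D(0)-\lambda)^{-1}f=(D(\alpha)-\lambda)^{-1}Mf=0.
\]
The left side is meromorphic in $\lambda\in\CC$, so it vanishes identically. Its residue at $\lambda=p$ gives $Mf_p=0$, where $f_p$ is the component of $f$ along the eigenvector \eqref{eq:free} with eigenvalue $p$. But $M$ sends this eigenvector to $\chi_p$ times a column of $M$, which is not the zero function. Hence $f_p=0$ for every $p$, contradicting $f\neq0$.
\end{proof}

\section{Jordan block structure}\label{sec:jordan}

We now extend the protected state $u$ through the remaining layers.

\begin{theo}\label{thm:jordan}
Let $\alpha\notin\mathcal A$. At the eigenvalue $0$, the operator $D_n(\alpha)$ has a single Jordan block, of size $n$, if $\alpha\notin\mathcal B$. It has exactly two blocks, of sizes $n-1$ and $1$, if $\alpha\in\mathcal B$.
\end{theo}

\begin{proof}
Use the order \eqref{eq:order}. If the first $r-1$ entries of a generalized null vector vanish, then by triangularity its $r$-th entry lies in the generalized kernel of the $r$-th diagonal block. So the dimension of the generalized kernel of $D_n(\alpha)$ is at most the sum of these dimensions for the diagonal blocks. They are $0$ for $\Dz|_{X_i}$, $1$ for $D(\alpha)$ by Proposition~\ref{prop:similar}, and $1$ for $\Dz|_{X_0}$. The sum is $n$.

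Take $u=(a,b)$ and $\beta$ from Proposition~\ref{prop:state}, and set
\[
\varphi_1:=(a,b_1,0,b_2,\dots,0,b_n),\qquad b_1:=b,\qquad b_{j+1}:=-t_jGb_j.
\]
For $2\leq j\leq n$, let $\varphi_j$ be the $2j$-th standard basis vector of $\CC^{2n}$, viewed as a constant function. The vectors $\varphi_1,\dots,\varphi_n$ are linearly independent because $u\neq0$. By \eqref{eq:G},
\[
\Dz b_{j+1}+t_jb_j=t_j[b_j],
\]
where $[b_1]=\beta$ and $[b_j]=0$ for $j\geq2$. Therefore \eqref{eq:comp} gives
\begin{equation}\label{eq:shift}
D_n(\alpha)\varphi_1=\beta t_1\varphi_2,\qquad D_n(\alpha)\varphi_j=t_j\varphi_{j+1}\quad(2\leq j<n),\qquad D_n(\alpha)\varphi_n=0.
\end{equation}
By the dimension bound, the $\varphi_j$ form a basis of the generalized kernel. Up to scaling they are one Jordan chain when $\beta=1$. When $\beta=0$, they split into the chain $\varphi_2,\dots,\varphi_n$ and the null vector $\varphi_1$.
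\end{proof}

\section{Higher order crossings and Dirac cones}\label{sec:bands}

Both types of crossing come from the same general fact.

\begin{lemm}\label{lem:sing}
Let $P$ be an operator with compact resolvent on a Hilbert space, whose Jordan blocks at the eigenvalue $0$ have sizes $m_1\geq\dots\geq m_r$. Let $\sigma_1(k)\leq\sigma_2(k)\leq\cdots$ be the singular values of $P+k$. Then there are $c_j>0$ such that, as $k\to0$ in $\CC$,
\[
\sigma_j(k)=c_j|k|^{m_j}+\mathcal O(|k|^{m_j+1}),\qquad 1\leq j\leq r.
\]
\end{lemm}

\begin{proof}
We first find the exponents. By the Riesz decomposition \cite[\S III.6]{Ka76}, $P$ is similar to an orthogonal sum $J_{m_1}\oplus\dots\oplus J_{m_r}\oplus P'$, where $J_m$ is the nilpotent Jordan block of size $m$ and $P'$ is invertible. The singular values of $J_m$ are $0,1,\dots,1$, and $\det(J_m+k)=k^m$. Hence $m-1$ singular values of $J_m+k$ tend to $1$, and the remaining one is asymptotic to $|k|^m$. Those of $P'+k$ stay bounded below. By the min--max principle, a fixed similarity changes singular values by bounded factors, so for small $k$
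\begin{equation}\label{eq:rough}
C^{-1}|k|^{m_j}\leq\sigma_j(k)\leq C|k|^{m_j},\qquad 1\leq j\leq r.
\end{equation}

The norm of the $j$-th exterior power of a compact operator is the product of its $j$ largest singular values \cite[\S1.5]{Si05}. Thus, for small $k\neq0$,
\[
\frac1{\sigma_1(k)\cdots\sigma_j(k)}=\Big\|{\textstyle\bigwedge^j}(P+k)^{-1}\Big\|.
\]
The resolvent is meromorphic at $k=0$, and so is its exterior power. The first nonzero term of the Laurent series shows that the right side equals $C_j|k|^{-d_j}(1+\mathcal O(|k|))$ for some $C_j>0$ and $d_j\in\ZZ$. Dividing consecutive products, with $C_0=1$ and $d_0=0$, we get
\[
\sigma_j(k)=\frac{C_{j-1}}{C_j}\,|k|^{d_j-d_{j-1}}\big(1+\mathcal O(|k|)\big).
\]
By \eqref{eq:rough}, the exponent is $m_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) is the definition \eqref{eq:A}. For $\alpha\notin\mathcal A$, the operator $P=D_n(\alpha)$ has compact resolvent by \eqref{eq:nonmagic}, and $\sigma_j(k)=E_j(\alpha;k)$. Theorem~\ref{thm:jordan} and Lemma~\ref{lem:sing} give parts (1) and (3) at $K=0$. Lemma~\ref{lem:sym} carries them to $K=-i$ with the same constants. The description of $\mathcal B$ follows from Propositions~\ref{prop:state} and~\ref{prop:similar}. By \eqref{eq:nonmagic}, it involves only the bilayer operator $D(\alpha)$.
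\end{proof}

\end{document}
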